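\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\So}{\Sigma^\circ}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{\large\bf Mass, angular momentum and vacuum seeds of rotating black holes\\ in low-energy heterotic string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mass and angular momenta of rotating black holes and uniform black branes in low-energy heterotic string theory without assuming an explicit solution. We consider all non-extremal circular ($t$--$\phi$ symmetric) solutions without magnetic flux. The dimension, the horizon topology and the number of rotational symmetries are arbitrary. We prove that such a solution is a Hassan-Sen transform of a vacuum black hole if and only if its dipole potentials vanish and its electric potentials agree on all horizon components. Both conditions are automatic for a connected horizon with vanishing first Betti number. The proof uses a function that is subharmonic even in the ergoregion. It does not need the $D-2$ commuting Killing vectors required by the Mazur identity. The mass, angular momenta and entropy then follow in closed form from those of a unique vacuum seed. The known values for the Kerr-Sen black hole and the five-dimensional rotating black string are special cases.
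\end{abstract}

\section{Introduction}

Many charged rotating black holes of the low-energy heterotic string were found by one recipe. One takes a vacuum black hole, adds flat directions, and applies the transformation of Hassan and Sen \cite{HS}. From the Kerr metric this gives the Kerr-Sen black hole \cite{Sen92}, the five-dimensional black string of Mahapatra \cite{Mah}, and the electric black holes on a six-torus \cite{Sen95}. From the Myers-Perry metrics \cite{MP} it gives their higher-dimensional analogues \cite{HoSen,CY,Chow}, and from the vacuum black ring it gives a charged ring \cite{Elvang}. Its Kaluza-Klein version has also been applied to seeds of other topologies that are known only numerically \cite{KKR}.

The conserved charges of these solutions are well understood. Peng \cite{Peng} extended the off-shell Abbott-Deser-Tekin (ADT) formalism \cite{AD,DT,KKY} to this theory and showed that it gives the same charges in the string and Einstein frames. He evaluated the mass and angular momentum of the Kerr-Sen black hole and of the black string. Later work has produced gauge-invariant charges and a first law \cite{EMOP}, and four-derivative corrections to the Kerr-Sen solution \cite{HMPS,HPS}. The explicit mass formulas in this literature concern solutions that have already been constructed. They leave open whether the theory has other electrically charged rotating black holes, for which the formulas would fail.

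This question has been answered in two kinds of situation. For static black holes there are uniqueness theorems in four and in higher dimensions \cite{BMG,MS,GIS}. For rotating black holes there are theorems in four dimensions \cite{BMG,Wells,Rogatko,Yaz}, and for related theories in five dimensions with two rotational symmetries \cite{TYI}; see \cite{HI} for a review. The rotating results use the Mazur identity \cite{Mazur} or a variant of it, and so need $D-2$ commuting Killing vectors. A black hole with six or more non-compact dimensions cannot have that many, as was pointed out in \cite{MI}. The usual integral no-hair arguments do not replace the Mazur identity, because their integrands have no definite sign when there is an ergoregion.

Here we answer the question for circular black holes in every dimension. We give a necessary and sufficient condition, in terms of horizon potentials alone, for a solution to come from a vacuum seed. Two new ingredients are needed. The first is an a priori estimate. It shows that the Hassan-Sen transformation never creates a singularity, and that under this condition it can remove the horizon potentials. The second is a nonlinear no-hair theorem for rotating black holes with vanishing potentials. The idea of removing charges by a hidden symmetry is familiar from four dimensions \cite{BMG}. A linear four-dimensional precursor of the no-hair theorem is the positivity of the energy of axisymmetric Maxwell fields on vacuum black holes \cite{PW}. To our knowledge, no classification of this kind was available for rotating black holes with fewer than $D-2$ commuting Killing vectors.

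Sect.~\ref{s2} defines the class of solutions and states the main theorem. Sects.~\ref{s3} and \ref{s4} prove it. Sect.~\ref{s5} gives the mass and angular momenta, and Sect.~\ref{s6} is a summary. Appendix~\ref{appA} computes a dilaton charge, and Appendix~\ref{appB} checks the regularity of the transformed fields.

\section{General formalism}\label{s2}

We work in $D=1+p+d$ dimensions, with $d\ge3$ and $p\ge0$, and keep $\ell\ge0$ abelian gauge fields. The string-frame Lagrangian is
\begin{equation}\label{Lag}
\mathcal L=\sqrt{-g}\,e^{-\varphi}\Big(R+(\nabla\varphi)^2-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}\Big),
\end{equation}
where $F=\rd A$ and $H=\rd B-\frac12A\wedge F$. The gauge index is summed in $A\wedge F$ and wherever a dot joins two gauge fields. The gauge field of \cite{Sen92,Peng} is $\sqrt2$ times ours.

\subsection{The class of black holes}

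The exterior region is $\R\times T^p\times(\Sigma\setminus\cB)$, with coordinates $t$ and $z^m$ on the first two factors. Here $\Sigma$ is a connected $d$-manifold, the union of a compact set and one end diffeomorphic to $\R^d$ minus a ball. Its boundary $\cB$ is the horizon section. It is nonempty and may have several components.

The group $U(1)^q$, $q\ge0$, acts on $\Sigma$. Its generators $\eta_I$ rotate $q$ orthogonal planes in the end. Let $\cA$ be the set of axes, where the $\eta_I$ are linearly dependent. It is a locally finite union of submanifolds of codimension at least two. Hence $\So=\Sigma\setminus(\cA\cup\cB)$ is open, dense and connected.

We write $\gamma$ for the metric of the slices $t=\mathrm{const}$ and $N$ for the lapse, and put $\zeta=-N^2\nabla t$. Then
\begin{equation}\label{ginv}
g^{-1}=\gamma^{-1}-N^{-2}\,\zeta\otimes\zeta .
\end{equation}
A solution of \eqref{Lag} is called a \emph{regular black hole} if it satisfies the following three conditions.

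\medskip\noindent
(C) \emph{Circularity.} The fields $g,\varphi,A,B$ are smooth on the exterior, and the slices are spacelike. Over $\So$ there are local coordinates that include $y^a=(t,z^m,\phi^I)$, with $\eta_I=\p/\p\phi^I$, in which
\begin{equation}\label{circ}
g=G_{ab}\,\rd y^a\rd y^b+\bar g,\qquad A=A_a\,\rd y^a,\qquad B=\tfrac12B_{ab}\,\rd y^a\wedge\rd y^b .
\end{equation}
Here $\bar g$ is a Riemannian metric in the remaining $d-q$ coordinates, and all coefficients and $\varphi$ depend only on those coordinates.

\medskip\noindent
(A) \emph{Asymptotic flatness.} Let $x^i$ be Cartesian coordinates in the end, $r=|x|$, and let $h$ be the deviation of $g$ from the Minkowski metric. Then $h,\varphi,A,B$ are $O(r^{2-d})$. The components $h_{\alpha i},B_{\alpha i},B_{ij},A_i$, with $\alpha=(t,m)$, are $O(r^{1-d})$. Each derivative gains one power of $1/r$.

\medskip\noindent
(H) \emph{Non-degenerate horizon.} Each component of $\cB$ has an invariant collar $0\le\rho<\rho_0$ with $\nabla\rho=\p_\rho$. Call a field \emph{even} if it extends smoothly to negative $\rho$ and is invariant under $\rho\to-\rho$. Let $O(\rho^2)$ mean $\rho^2$ times an even field. Then $g,\varphi,A,B$ are even, $\gamma$ is positive definite up to $\rho=0$, and
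\begin{equation}\label{hor}
\begin{gathered}
N^2=\kappa^2\rho^2\big(1+O(\rho^2)\big),\qquad \zeta=\chi+O(\rho^2),\\
A(\zeta)=\Phi+O(\rho^2),\qquad \iota_\zeta B+\tfrac12A(\zeta)\cdot A=\Psi+O(\rho^2).
\end{gathered}
\end{equation}
Here $\chi=\p_t+V^m\p_m+\Omega^I\eta_I$ and $\Psi=\Psi_a\rd y^a$. The quantities $\kappa>0$, $V^m$, $\Omega^I$, $\Phi$ and $\Psi_a$ are constants that may depend on the component.

\medskip
Condition (H) is the usual form of a bifurcate Killing horizon in Boyer-Lindquist type coordinates, and the constancy expresses the zeroth law. For asymptotically flat vacuum black holes, circularity is known to follow from the field equations when the group action is trivial off the axes \cite{SW}. Here it is an assumption. The smoothness of $A$ and $B$ excludes magnetic flux, and the product with $T^p$ excludes Kaluza-Klein monopoles and bubbles. Ergoregions are allowed.

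We call $(V^m,\Psi_m,\Phi)$ the \emph{electric potentials}. They are conjugate to momentum, winding and gauge charge. We call $\Psi_I$ the \emph{dipole potentials}. They can be nonzero, as for dipole rings \cite{Emparan}. However, $\Psi$ restricts to a smooth closed one-form on each component of $\cB$, and $\Psi_I=\Psi(\eta_I)$ is constant there. So $\Psi_I=0$ if $\eta_I$ has a zero on that component. If the component has vanishing first Betti number, then $\Psi$ is exact on it and therefore has a zero, and all $\Psi_I$ vanish.

\subsection{The generalized metric}

Consider triples $X=(\xi,\lambda,\theta)$ made of a spacetime vector, a one-form and an element of $\R^\ell$. Vectors and one-forms are regarded as triples in the obvious way. Put
\begin{equation}
C_{\mu\nu}=B_{\mu\nu}+\tfrac12A_\mu\cdot A_\nu,\qquad \psi=\theta+A(\xi),\qquad \pi=\lambda+\theta\cdot A+C(\cdot,\xi),
\end{equation}
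and define two symmetric bilinear forms by
\begin{equation}\label{forms}
\begin{aligned}
\langle X,X\rangle&=|\theta|^2-2\lambda(\xi)=|\psi|^2-2\pi(\xi),\\
\cM(X,X)&=g(\xi,\xi)+|\psi|^2+g^{-1}(\pi,\pi).
\end{aligned}
\end{equation}
Then $\cM(X,Y)=\langle X,\cS Y\rangle$, where the involution $\cS$ sends $(\xi,\pi,\psi)$ to $(-g^{-1}\pi,-g\xi,\psi)$ and preserves both forms. A triple is called null if $\langle X,X\rangle=0$. By \eqref{ginv},
\begin{equation}\label{split}
\cM=\cM_s-N^{-2}\langle\hat K,\cdot\rangle^2,\qquad
\hat K=N^2\cS\,\rd t=\big(\zeta,\ \iota_\zeta B+\tfrac12A(\zeta)\cdot A,\ -A(\zeta)\big),
\end{equation}
where $\cM_s$ is obtained from $\cM$ by replacing $g^{-1}$ with $\gamma^{-1}$. The triple $\hat K$ is null. Near a horizon component $\hat K=K+O(\rho^2)$, where
\begin{equation}
K=(\chi,\Psi,-\Phi),\qquad \langle K,K\rangle=0,\qquad\langle K,\rd t\rangle=-1 .
\end{equation}

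Let $W$ be the space of triples $(\xi^a\p_a,\lambda_a\rd y^a,\theta)$ with constant coefficients. At each point of $\So$, $\cM$ restricts to a nondegenerate form on $W$ with exactly two negative directions. We use the following result of dimensional reduction \cite{HS,MaSch}. For fields of the form \eqref{circ}, the field equations are those of
\begin{equation}\label{red}
\sqrt{\bar g}\,w\Big(\bar R+|\rd\ln w|^2+\tfrac18\mathrm{tr}\,\bar\nabla\cM^{-1}\bar\nabla\cM\Big),\qquad w=e^{-\varphi}\sqrt{-\det G},
\end{equation}
where $\cM$ is the matrix of the form on $W$. Two consequences of these equations are
\begin{equation}\label{eom}
\Delta\cM=\bar\nabla\cM\,\cM^{-1}\,\bar\nabla\cM,\qquad\Delta\ln w=0,
\end{equation}
where $\Delta f=w^{-1}\bar\nabla\cdot(w\bar\nabla f)$. On invariant functions
\begin{equation}
\Delta f=N^{-1}e^{\varphi}\dv_\gamma\big(Ne^{-\varphi}\,\mathrm{grad}_\gamma f\big).
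\end{equation}
This defines $\Delta$ as a smooth elliptic operator on $\Sigma\setminus\cB$, including the axes and the ergoregion.

\subsection{The Hassan-Sen transformation and the main theorem}

Let $W_0\subset W$ be the subspace $\xi^I=\lambda_I=0$. Its elements are smooth on all of $\Sigma$. Raising indices with the Minkowski metric, we write $X\in W_0$ as a pair $[X_R,X_L]$, where
\begin{equation}
X_R=\xi+\lambda\in\R^{1,p},\qquad X_L=(\xi-\lambda,\sqrt2\,\theta)\in\R^{1,p+\ell}.
\end{equation}
Then $\langle X,X\rangle=\frac12(X_L^2-X_R^2)$, and the value of $\cM$ at infinity is $\cM_\infty(X,X)=\frac12(X_L^2+X_R^2)$. If $e$ is the unit time vector, then $\p_t=[e,e]$ and $\rd t=[-e,e]$.

The group $\cG=SO_0(1,p)\times SO_0(1,p+\ell)$ acts on $W_0$ and preserves both forms. Let it act trivially on vectors and one-forms of $\Sigma$. The Hassan-Sen transform of a solution by $\Lambda\in\cG$ is defined by
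\begin{equation}\label{HS}
\cM'(X,Y)=\cM(\Lambda^{-1}X,\Lambda^{-1}Y),\qquad e^{-\varphi'}\sqrt{-g'}=e^{-\varphi}\sqrt{-g}.
\end{equation}
It leaves $\bar g$ and $w$ fixed and is a symmetry of \eqref{red}. It is not obvious that $g'$ exists everywhere, because $g'^{-1}$ is the restriction of $\cM'$ to one-forms and could degenerate.

A \emph{vacuum black hole} is a regular black hole with $\varphi=A=B=0$ whose metric is the product of the flat torus and a Ricci-flat metric in $d+1$ dimensions.

\begin{theorem}\label{T1}
{\rm(i)} Every $\Lambda\in\cG$ maps regular black holes to regular black holes.

{\rm(ii)} A regular black hole is the transform of a vacuum black hole if and only if its dipole potentials vanish and its electric potentials are the same on all horizon components. The vacuum seed and the pair $[u,v]=\Lambda\p_t$ are then unique, and they determine the solution.

In particular, every regular black hole whose horizon section $\cB$ is connected and has vanishing first Betti number is the transform of a vacuum black hole.
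\end{theorem}

\subsection{Two tools}

The first tool lets us ignore the axes and the horizon in the maximum principle.

\begin{lemma}\label{L1}
Let $U$ be a bounded, invariant, relatively open subset of $\Sigma$, with topological boundary $\p U$ in $\Sigma$. Let $f$ be invariant, continuous and bounded above on $\bar U\cap\So$, and smooth with $\Delta f\ge0$ on $U\cap\So$. Then $f\le\sup_{\p U\cap\So}f$.
\end{lemma}

\begin{proof}
The function $w$ is continuous on $\Sigma$ and vanishes exactly on $\cA\cup\cB$. For $\epsilon>0$, the function $f+\epsilon\ln w$ is subharmonic by \eqref{eom} and tends to $-\infty$ there. Its maximum is therefore attained on $\p U\cap\So$. Since $\ln w$ is bounded above on $\bar U$, we may let $\epsilon\to0$.
\end{proof}

The second tool is an identity on $\So$. Let $P=\rd\cM$, a symmetric bilinear form on $W$ with values in one-forms. Differentiating $\cS^2=1$ gives
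\begin{equation}\label{PS}
P(\cS X,\cS Y)=-P(X,Y),\qquad\text{and hence}\qquad P(X,\cS X)=0 .
\end{equation}
Let $L\subset W$ be a fixed subspace on which $\cM$ is nondegenerate, and let $\Pi$ be the Gram matrix of $\cM$ in a fixed basis of $L$. We have
\[
\Delta\ln|\det\Pi|=\mathrm{tr}(\Pi^{-1}\Delta\Pi)-\mathrm{tr}(\Pi^{-1}\bar\nabla\Pi\,\Pi^{-1}\bar\nabla\Pi).
\]
At a given point choose an $\cM$-orthonormal basis of $W$ that extends one of $L$, and let $\varepsilon_X=\cM(X,X)=\pm1$ for its elements. By \eqref{eom}, the first trace is $\sum\varepsilon_X\varepsilon_Y|P(X,Y)|^2$, summed over basis vectors $X\in L$ and all basis vectors $Y$. The second trace is the same sum with $Y\in L$. Therefore
\begin{equation}\label{Boch}
\Delta\ln|\det\Pi|=\sum_{X\in L}\ \sum_{Y\notin L}\varepsilon_X\varepsilon_Y\,|P(X,Y)|^2 .
\end{equation}

Suppose that $T\in W$ is null and $\cM(T,T)<0$. Then $T$ and $\cS T$ are $\cM$-orthogonal and both negative, so $\cM$ is positive definite on their orthogonal complement. Apply \eqref{Boch} to the line spanned by $T$. The term with $Y\propto\cS T$ vanishes by \eqref{PS}, and all other terms are non-positive. Thus
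\begin{equation}\label{sub}
\Delta\ln|\cM(T,T)|\le0 .
\end{equation}

\section{Removal of the horizon potentials}\label{s3}

The orbit of $\rd t$ under $\cG$ is the connected set
\[
\mathcal T=\{[-u,v]:\ u\in\R^{1,p},\ v\in\R^{1,p+\ell}\ \text{future unit timelike}\}.
\]
Its elements are null. If $T=\Lambda^{-1}\rd t$, then $\cM(T,T)$ is the component $g'^{tt}$ of the transformed inverse metric.

\begin{lemma}\label{L2}
For each regular black hole there is a constant $c_0>0$ such that, for all $T\in\mathcal T$,
\begin{equation}\label{est}
-N^2\cM(T,T)\ge c_0^2\quad\text{on }\Sigma,\qquad -\langle T,K\rangle\ge c_0\quad\text{on each horizon component}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_T=-N^2\cM(T,T)$. By \eqref{split}, (A) and (H), this is a quadratic form in $T$ whose coefficients are continuous on the compact space $\Sigma\cup\{\infty\}$. It equals $1$ at infinity and $\langle T,K\rangle^2$ on $\cB$. So the set $\mathcal T_+$ of those $T\in\mathcal T$ with $f_T>0$ everywhere is open. It contains $\rd t$, because $f_{\rd t}=1$.

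Let $T\in\mathcal T_+$ and put $b_T=\ln N-\frac12\ln f_T$. By \eqref{sub}, $\Delta b_T\ge0$. Also $b_T$ is bounded above and tends to zero at infinity. Lemma~\ref{L1} gives $b_T\le0$, that is,
\begin{equation}\label{e1}
f_T\ge N^2 .
\end{equation}
This bound degenerates at the horizon, where we use a barrier. Condition (H) gives $\Delta\rho=\rho^{-1}(1+O(\rho^2))$, so $\Delta\ln\rho$ is bounded. Hence $\Delta(\ln\rho-\rho)<0$ for $0<\rho\le\rho_1$, with $\rho_1$ independent of $T$. The function $b_T-\ln\rho+\rho$ is then bounded and subharmonic on this collar, and is at most $\rho_1-\ln\rho_1$ at $\rho=\rho_1$. Lemma~\ref{L1} gives
\begin{equation}\label{e2}
f_T\ge\rho_1^2\,e^{-2\rho_1}N^2/\rho^2\qquad(\rho\le\rho_1).
\end{equation}
Together, \eqref{e1} and \eqref{e2} give $f_T\ge c_0^2>0$ on $\Sigma$, uniformly for $T\in\mathcal T_+$. So $\mathcal T_+$ is also closed, and $\mathcal T_+=\mathcal T$.

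On $\cB$ the bound reads $|\langle T,K\rangle|\ge c_0$. The sign follows by continuity from $\langle\rd t,K\rangle=-1$.
\end{proof}

Appendix~\ref{appB} shows that \eqref{est} makes the transformed fields satisfy (C), (A) and (H). This proves Theorem~\ref{T1}(i). The new horizon data found there are
\begin{equation}\label{Kprime}
K'=\Lambda K/c,\qquad\kappa'=\kappa/c,\qquad c=-\langle\rd t,\Lambda K\rangle>0 .
\end{equation}
A vacuum black hole has $K=\p_t+\Omega^I\eta_I$ on each component. Its transform therefore has $K'=(\Lambda\p_t+\Omega^I\eta_I)/c$, with the same $c$ on all components. This proves that the conditions in Theorem~\ref{T1}(ii) are necessary.

Now assume these conditions. Then $K=K_0+\Omega^I\eta_I$, with $K_0=[K_R,K_L]\in W_0$. Since $K$ is null, so is $K_0$. This fixes $\Psi_t$ in terms of the electric potentials, so $K_0$ is the same on all components. It also gives $K_R^2=K_L^2$. By \eqref{est},
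\begin{equation}\label{uv}
-u\cdot K_R-v\cdot K_L\ge2c_0\qquad\text{for all future unit timelike }u,v .
\end{equation}
For a Minkowski vector $k$, let $s(k)=\inf_u(-u\cdot k)$. If $s(k)$ is finite then $s(k)^2=-k^2$, and if $s(k)>0$ then $k$ is future timelike. By \eqref{uv}, $s(K_R)$ and $s(K_L)$ are finite and have a positive sum. Their squares agree, so they are equal and positive.

Thus $K_R$ and $K_L$ are future timelike and of equal length, and some $\Lambda\in\cG$ maps $K_0$ to a positive multiple of $\p_t$. By \eqref{Kprime}, the transformed solution is a regular black hole with
\begin{equation}\label{zero}
V^m=0,\qquad\Phi=0,\qquad\Psi=0\qquad\text{on every horizon component}.
\end{equation}

\section{Black holes with vanishing horizon potentials}\label{s4}

We now show that a regular black hole satisfying \eqref{zero} is a vacuum black hole, whatever its angular velocities.

\subsection{A subharmonic function}

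Let $L=\spn(\rd t,\eta_1,\dots,\eta_q)\subset W$. The form $\langle\ ,\,\rangle$ vanishes on $L$, so $L$ and $\cS L$ are $\cM$-orthogonal. Put $e_0=N\rd t$, which has $\cM(e_0,e_0)=-1$. Let $E$ be the $\cM$-orthogonal complement of $e_0$ in $L$. It is orthogonal to both $e_0$ and $\cS e_0$, so $\cM$ is positive definite on it. Choose an orthonormal basis $e_I$ of $E$.

The $\cM$-orthogonal complement $Z$ of $L\oplus\cS L$ in $W$ is also positive definite, and is preserved by $\cS$. Choose an orthonormal basis $z_s$ of $Z$.

Let $\Pi$ be the Gram matrix of $\rd t,\eta_1,\dots,\eta_q$. Apply \eqref{Boch} to $L$ and to the line spanned by $\rd t$. Using \eqref{PS}, we find
\begin{align*}
\Delta\ln|\det\Pi|&=-2\sum|P(e_0,\cS e_I)|^2+\sum|P(e_I,\cS e_J)|^2-\sum|P(e_0,z_s)|^2+\sum|P(e_I,z_s)|^2,\\
\Delta\ln N^2&=\sum|P(e_0,\cS e_I)|^2+\sum|P(e_0,e_I)|^2+\sum|P(e_0,z_s)|^2 .
\end{align*}
The terms $P(e_0,\cS e_I)$ describe frame dragging and are present in vacuum. They cancel in the combination
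\begin{equation}\label{Theta}
\Theta=\ln\frac{N^4|\det\Pi|}{w^2},
\end{equation}
which satisfies
\begin{equation}\label{key}
\Delta\Theta=2\sum|P(e_0,e_I)|^2+\sum|P(e_I,\cS e_J)|^2+\sum|P(e_0,z_s)|^2+\sum|P(e_I,z_s)|^2\ \ge\ 0 .
\end{equation}

To control $\Theta$ at the axes and the horizon, we express it through fields on the slice. Define two Riemannian metrics on $\Sigma$. The first is
\[
\sigma(\xi,\xi)=\gamma(\xi,\xi)+|A(\xi)|^2+\gamma^{-1}\big(C(\cdot,\xi),C(\cdot,\xi)\big).
\]
The second, $\tau$, is the quotient of $\gamma$ by $T^p$. Taking Schur complements and using \eqref{split}, we get
\[
|\det\Pi|=N^{-2}\det\sigma(\eta_I,\eta_J),\qquad w^2=e^{-2\varphi}N^2\det(g_{mn})\det\tau(\eta_I,\eta_J).
\]
Hence
\begin{equation}\label{Theta2}
\Theta=\Theta_1+\ln\frac{\det\sigma(\eta_I,\eta_J)}{\det\tau(\eta_I,\eta_J)},\qquad\Theta_1=2\varphi-\ln\det(g_{mn}).
\end{equation}
Both metrics are smooth and positive definite up to $\cB$, and $\sigma-\tau=O(r^{2-2d})$ by (A). So $\Theta$ is bounded on $\So$, and $\Theta=\Theta_1+O(r^{2-2d})$ uniformly up to the axes.

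\subsection{Vanishing of the function}

The function $\Theta_1$ is twice the dilaton of the $(d+1)$-dimensional theory. Appendix~\ref{appA} shows that \eqref{zero} forces its scalar charge to vanish. More precisely, the mean of $\Theta_1$ over the coordinate sphere of radius $r$ is $O(r^{4-2d})$. The mean $\overline\Theta$ of $\Theta$ therefore obeys
\begin{equation}\label{mean}
\overline\Theta(r)=o(r^{2-d}).
\end{equation}

By \eqref{key} and Lemma~\ref{L1}, $\Theta\le0$. Suppose that $\Theta$ is not identically zero. The strong maximum principle then gives $\Theta<0$ on the connected set $\So$.

Take $r_0$ large, and solve $\Delta b=0$ on the shell $r_0<r<3r_0$. Choose the boundary values to be smooth, invariant, supported away from $\cA$, not identically zero, and between $0$ and $-\Theta$. The solution is invariant and is positive on the sphere $r=2r_0$. Lemma~\ref{L1} gives $\Theta\le-b$, so $\Theta$ is bounded away from zero on that sphere.

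Next let $b_\infty=r^{2-d}+r^{3/2-d}$. By (A),
\[
\Delta b_\infty=\tfrac12\big(d-\tfrac32\big)r^{-d-1/2}+O(r^{2-2d})>0\qquad(r\ge r_0).
\]
For small $\epsilon>0$ we have $\Theta+\epsilon b_\infty\le0$ at $r=2r_0$, and this function tends to zero at infinity. Lemma~\ref{L1} gives $\Theta\le-\epsilon r^{2-d}$ for $r\ge2r_0$, which contradicts \eqref{mean}. Therefore $\Theta\equiv0$.

\subsection{Vanishing of the matter fields}

Every term on the right of \eqref{key} now vanishes. Put
\[
W_1=E\oplus\R\,\cS\rd t,\qquad W_2=\cS W_1=\cS E\oplus\R\,\rd t .
\]
The splitting $W=W_1\oplus W_2\oplus Z$ is $\cM$-orthogonal. By \eqref{key} and \eqref{PS}, $P$ is block diagonal for it. Equivalently, $\Gamma=\cM^{-1}\rd\cM=\cS\,\rd\cS$ preserves each summand.

The summands do not depend on the point of $\So$. To see this, let $X$ be a section of $E$. Then $\rd X$ takes values in $L$, and $\cM(\rd X,\rd t)=-P(X,\rd t)=0$. So $\rd X$ takes values in $E$, and $E$ is constant. For constant $X$ we have $\rd(\cS X)=\cS\Gamma X$. This lies in $W_1$ for $X=\rd t$, and in $W_2$ for $X\in E$. So $W_1$ and $W_2$ are constant. So is $Z$, which is their orthogonal complement for $\langle\ ,\,\rangle$.

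We identify the summands by letting $r\to\infty$ along a ray that avoids $\cA$. By (A), in the fixed basis of $W$,
\[
N^2\cS\rd t\to\p_t,\qquad\eta_I+N^2\cM(\eta_I,\rd t)\,\rd t\to\eta_I,\qquad-\frac{\cS\eta_I}{g(\eta_I,\eta_I)}\to\rd\phi^I .
\]
The first two limits give $W_1=\spn(\p_t,\eta_I)$. The third then gives $W_2=\spn(\rd t,\rd\phi^I)$. Consequently $Z=\spn(\p_m,\rd z^m)\oplus\R^\ell$.

Let $a$ be $t$ or $I$. Then $\rd y^a\in W_2$ is $\cM$-orthogonal to every $\rd z^m$, to $\R^\ell$, and to every $\p_b$. By \eqref{forms} these three statements give, in turn,
\[
G^{am}=0,\qquad A_a=0,\qquad B_{ab}=0 .
\]
Apart from $\varphi$ and the $(d+1)$-dimensional metric, only $G_{mn}$, $B_{mn}$ and $A_m$ remain. They make up $\cM|_Z$, which is bounded and positive definite. For constant $X\in Z$, \eqref{eom} gives
\[
\Delta\cM(X,X)=\sum_s|P(X,z_s)|^2\ge0 .
\]
So $\cM|_Z\le\cM_\infty|_Z$ by Lemma~\ref{L1}. The two forms have the same determinant, since $\cS|_Z$ is an involution. They are therefore equal, which means $G_{mn}=\delta_{mn}$ and $A=B=0$.

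Finally, \eqref{Theta2} now reads $\Theta=2\varphi$, so $\varphi=0$. The solution is a vacuum black hole.

With Sect.~\ref{s3}, this proves that the conditions in Theorem~\ref{T1}(ii) are sufficient. For uniqueness, $K_0$ is a positive multiple of $[u,v]=\Lambda\p_t$ by \eqref{Kprime}, so the solution determines the unit vectors $u$ and $v$. These fix $\Lambda$ up to the stabilizer $SO(p)\times SO(p+\ell)$ of $\p_t$, which acts trivially on vacuum black holes. Theorem~\ref{T1} is proved. \qed

\section{Mass and angular momentum in the string frame}\label{s5}

The off-shell ADT potential of \eqref{Lag} is unchanged by the passage to the Einstein metric $e^{-2\varphi/(D-2)}g$ \cite{Peng}. Under (A), its matter terms are $O(r^{3-2d})$ for both $\p_t$ and $\eta_I$, and do not contribute at infinity. What remains is the variation of the Einstein-frame ADM integrals. In terms of string-frame fields, per unit volume of the torus and with Newton's constant equal to one, these are
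\begin{equation}\label{ADT}
\begin{aligned}
M&=\frac1{16\pi}\oint_\infty\big(\p_jh_{ij}-\p_ih_{jj}-\p_ih_{mm}+2\p_i\varphi\big)\,\rd S^i,\\
J_I&=\frac1{16\pi}\oint_\infty(\p_ih_{tj}+\p_jh_{ti})\,\eta_I^j\,\rd S^i .
\end{aligned}
\end{equation}

Collect the fields in the $D\times(D+\ell)$ matrix $k=(h+B\,|\,\sqrt2A)$. A hat on an index means that it also runs over the $\ell$ gauge directions. We normalize the right- and left-moving electric charges by
\begin{equation}
Q^R_m=\frac1{16\pi}\oint_\infty\p_ik_{mt}\,\rd S^i,\qquad Q^L_{\hat m}=\frac1{16\pi}\oint_\infty\p_ik_{t\hat m}\,\rd S^i .
\end{equation}
The entropy $S$ is one quarter of the horizon area weighted by $e^{-\varphi}$.

\begin{theorem}\label{T2}
Consider any regular black hole with vanishing dipole potentials and with the same electric potentials on all horizon components. Mark the quantities of its vacuum seed with a subscript $0$. Put $u^t=\cosh\delta_R$ and $v^t=\cosh\delta_L$, with $\delta_R,\delta_L\ge0$, and
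\[
M_*=\frac{d-2}{d-1}M_0,\qquad c=\tfrac12(\cosh\delta_L+\cosh\delta_R).
\]
Then $M_*>0$ and
\begin{equation}\label{MJ}
\begin{gathered}
M=\frac{1+(d-2)\cosh\delta_L\cosh\delta_R}{d-1}\,M_0,\qquad J_I=c\,J_{0I},\qquad S=c\,S_0,\\
|Q^L|=M_*\sinh\delta_L\cosh\delta_R,\qquad|Q^R|=M_*\cosh\delta_L\sinh\delta_R .
\end{gathered}
\end{equation}
On each horizon component, $\kappa=\kappa_0/c$ and $\Omega^I=\Omega^I_0/c$.
\end{theorem}

\begin{proof}
Extend $X_R$ and $X_L$ to all $D$ directions. To first order in the fields, \eqref{forms} gives
\[
(\cM-\cM_\infty)(X,X)=k_{\mu\hat\nu}X_R^\mu X_L^{\hat\nu}.
\]
Thus, to this order, the two factors of $\cG$ act on the two indices of $k$. If $h^0$ is the metric deviation of the seed, then
\begin{equation}\label{lin}
k_{\alpha\hat\beta}=u_\alpha v_{\hat\beta}\,h^0_{tt},\qquad k_{\alpha i}=-u_\alpha h^0_{ti},\qquad k_{i\hat\beta}=-v_{\hat\beta}\,h^0_{ti},\qquad k_{ij}=h^0_{ij}.
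\end{equation}
The second equation in \eqref{HS} gives $2\varphi-h_{mm}=h^0_{tt}-h_{tt}$ to the same order. By Appendix~\ref{appB}, the errors are $O(r^{3-2d})$ in $k_{\alpha i}$ and $k_{i\hat\beta}$, and $O(r^{4-2d})$ elsewhere. They do not contribute to the surface integrals.

The Komar and ADM masses of a stationary vacuum solution agree \cite{Beig,MP}. In our notation this says
\[
-\frac1{16\pi}\oint_\infty\p_ih^0_{tt}\,\rd S^i=M_* .
\]
For the seed, $\Delta\ln N\ge0$ by \eqref{sub}, and the flux of $\mathrm{grad}_\gamma N$ out of the horizon is positive. So this integral is positive.

Substituting \eqref{lin} in the surface integrals gives
\[
M=M_0+(u^tv^t-1)M_*,\quad J_I=\tfrac12(u^t+v^t)J_{0I},\quad Q^R_m=M_*v^tu_m,\quad Q^L_{\hat m}=M_*u^tv_{\hat m}.
\]
The constant in \eqref{Kprime} is $c=\frac12(u^t+v^t)$, which gives $\kappa$ and $\Omega^I$. Finally, $e^{-\varphi}N\sqrt\gamma$ is invariant and $N/N_0\to1/c$ at the horizon. Hence $S=cS_0$.
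\end{proof}

For solutions generated from particular seeds, formulas of this form are known \cite{Sen95,HoSen,CY,Elvang,KKR}. The new content of Theorem~\ref{T2} is that they hold for every solution with the stated horizon potentials.

The boost parameters can be eliminated. Since $|Q^L|\pm|Q^R|=M_*\sinh(\delta_L\pm\delta_R)$,
\begin{equation}\label{MQ}
M=\frac{M_*}{d-2}+\frac12\sqrt{M_*^2+(|Q^L|+|Q^R|)^2}+\frac12\sqrt{M_*^2+(|Q^L|-|Q^R|)^2}.
\end{equation}
The right side increases strictly with $M_*$, from $\max(|Q^L|,|Q^R|)$ to infinity. So $M>\max(|Q^L|,|Q^R|)$, and any mass and charges obeying this inequality determine $M_0$, $u$, $v$ and $c$.

It follows that the black holes of Theorem~\ref{T2} with given $(M,J_I,Q^L,Q^R)$ are in one-to-one correspondence with the vacuum black holes of mass $M_0$ and angular momenta $J_I/c$. The correspondence preserves $\Sigma$ and its $U(1)^q$ action. Existence, uniqueness and bounds on the spin therefore carry over from vacuum gravity, and adding electric charge creates no new branches within this class. By \eqref{lin}, the ratios of the magnetic dipole moments to the angular momenta depend only on $Q^L/M$ and $Q^R/M$, and not on the spin or the topology.

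The two examples of \cite{Peng} provide a check. Both have $d=3$ and a Kerr seed with $M_0=m$ and $J_0=ma$. For the Kerr-Sen black hole with boost parameter $\gamma_0$ we have $p=0$, $\ell=1$, $\delta_R=0$ and $\delta_L=2|\gamma_0|$. Then \eqref{MJ} gives
\[
M=m\cosh^2\gamma_0,\qquad J=ma\cosh^2\gamma_0 .
\]
For the black string with parameters $\gamma_1,\gamma_2$ we have $p=\ell=1$. Comparing its $1/r$ terms with \eqref{lin} gives $\delta_R=0$ and $\cosh\delta_L=\cosh\gamma_1\cosh\gamma_2$. Hence
\[
M=\tfrac12m(1+\cosh\gamma_1\cosh\gamma_2),\qquad J=Ma .
\]
These are the values obtained in \cite{Peng} from the explicit metrics.

Kaluza-Klein theory is the special case $\varphi=A=B=0$. There $\Psi=0$ for any horizon topology, and $K_R=K_L$, so $\Lambda$ may be taken to be an ordinary Lorentz boost. Every regular black hole of that theory with a connected horizon is thus a boosted product of a vacuum black hole and flat directions. For $p=1$ these are the solutions studied in \cite{KKR}.

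\section{Summary}\label{s6}

We have identified exactly which circular, non-extremal black holes without magnetic flux in the theory \eqref{Lag} arise from vacuum seeds. They are those with vanishing dipole potentials and with equal electric potentials on all horizon components. The result holds in every dimension, for every horizon topology and for any number of rotational symmetries. The estimate \eqref{est} allows the potentials to be removed without creating a singularity, and the identity \eqref{key} then excludes all matter fields. The mass and angular momenta of all these black holes are given by \eqref{MJ} and \eqref{MQ}.

The theorem reduces the charged problem to the vacuum one and does not classify the vacuum solutions themselves. We have not treated non-circular fields, degenerate horizons, magnetic flux or $\alpha'$ corrections. Both \eqref{est} and \eqref{key} remain valid when the dipole potentials are nonzero, so they may also be useful for dipole rings.

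\appendix

\section{Dilaton charge at vanishing horizon potentials}\label{appA}

On $\So$ define the one-forms
\[
F_a=\rd A_a,\qquad H_{ab}=\rd B_{ab}+\tfrac12(A_a\cdot F_b-A_b\cdot F_a).
\]
Raise the indices $a,b$ with $G$, and write $\dv Y=w^{-1}\bar\nabla\cdot(wY)$. With one-forms contracted by $\bar g$ and gauge indices summed, the equations for $B_{ab}$, $A_a$ and $G_{ab}$ are
\begin{equation}
\dv H^{ab}=0,\qquad\dv F^a=H^{ab}F_b,\qquad\dv(G^{bc}\,\rd G_{ac})=-H_{ac}H^{bc}-F_aF^b .
\end{equation}
Since $\rd C_{ca}=H_{ca}+A_a\cdot F_c$, these equations show that the Noether currents
\begin{equation}
j_a{}^b=G^{bc}\,\rd G_{ac}+A_a\cdot F^b+C_{ca}H^{cb}
\end{equation}
are divergence free. By \eqref{eom}, so is
\[
\cJ=j_a{}^a-j_m{}^m-2\,\rd\ln w .
\]
In spacetime notation,
\begin{equation}\label{Jcov}
\cJ_\mu=2\p_\mu\varphi+F_{\mu\nu}\cdot A^\nu+H_{\mu\nu\lambda}B^{\nu\lambda}
-\sum_m\big(2\p_{[\mu}g_{\lambda]m}+A_m\cdot F_{\mu\lambda}+H_{\mu\nu\lambda}C^\nu{}_m\big)\nabla^\lambda z^m .
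\end{equation}
Because $\p_m$ and $\rd z^m$ are globally defined, $\cJ$ is smooth across the axes. By continuity it is conserved there as well.

Now assume \eqref{zero}. In a horizon collar, the covariant components of the fields and their derivatives are bounded. By \eqref{ginv}, raising an index introduces a factor $N^{-2}$ only together with a contraction with $\zeta$. By \eqref{hor} and \eqref{zero}, the contractions
\[
A(\zeta),\qquad\iota_\zeta B,\qquad C(\zeta,\p_m),\qquad\rd z^m(\zeta)
\]
are all $O(\rho^2)$, while $B(\zeta,\zeta)=0$. So $A^\nu$, $B^{\nu\lambda}$, $C^\nu{}_m$ and $\nabla^\lambda z^m$ are bounded, and hence so is $\cJ$.

The flux of $Ne^{-\varphi}\cJ$ through a surface $\rho=\epsilon$ therefore tends to zero with $\epsilon$. By conservation, the flux through every large sphere vanishes.

In the end, (A) and \eqref{Jcov} give $\cJ=\rd\Theta_1+O(r^{3-2d})$. The vanishing of the flux then says that the spherical mean of $\Theta_1$ has radial derivative $O(r^{3-2d})$. Since $\Theta_1\to0$ at infinity, the mean is $O(r^{4-2d})$.

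\section{Regularity of the transformed solution}\label{appB}

Let $\cM'$ be given by \eqref{HS}, with involution $\cS'=\Lambda\cS\Lambda^{-1}$, and let $T=\Lambda^{-1}\rd t$. The bundle of triples over $\Sigma$ is $W_0\oplus T\Sigma\oplus T^*\Sigma$. The map $\Lambda$ acts smoothly on it, also at the axes.

\paragraph{The exterior.}
By \eqref{est}, $\cM'(\rd t,\rd t)<0$. So $\rd t$ and $\cS'\rd t$ account for both negative directions of $\cM'$. Every one-form is $\cM'$-orthogonal to $\cS'\rd t$. Therefore $\cM'$ is positive definite on the one-forms orthogonal to $\rd t$. Its restriction to one-forms is thus the inverse of a smooth Lorentzian metric $g'$ with spacelike slices.

The image of the one-forms under $\cS'$ is then a null subspace that projects isomorphically onto the vectors. Such a subspace has the form $\{\psi=\pi=0\}$ for unique smooth $A'$ and $B'$. The one-forms and their image have an $\ell$-dimensional orthogonal complement, and $\cS'$ is the identity on it because $\mathrm{tr}\,\cS'=\mathrm{tr}\,\cS=\ell$. So $\cM'$ has the form \eqref{forms}, and \eqref{HS} defines a smooth dilaton.

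Over $\So$, the map $\Lambda$ preserves $W$ and fixes the remaining directions. Hence \eqref{circ} holds with the same $\bar g$ and $w$. The field equations hold on $\So$ by the invariance of \eqref{red}, and on the axes by continuity. This proves (C).

\paragraph{Infinity.}
Near $\cM_\infty$, the fields are analytic functions of $\cM$. Since $\Lambda$ fixes $\cM_\infty$, the new fields are given by the linear action on $k$ described in Sect.~\ref{s5}, up to errors $O(r^{4-2d})$. For $d\ge3$ these errors are $O(r^{1-d})$, so (A) is preserved.

Moreover, $\Lambda$ commutes with the algebraic sign reversal of all Cartesian indices $i$. So each term in a transformed component with exactly one such index contains an original component with exactly one such index. The error in these components is therefore $O(r^{3-2d})$.

\paragraph{The horizon.}
By \eqref{split} and (H), the form $\cM+(\kappa\rho)^{-2}\langle K,\cdot\rangle^2$ is even. Define $K'$ and $\kappa'$ by \eqref{Kprime}, where $c=-\langle T,K\rangle>0$ by \eqref{est}. Then $\langle K',\rd t\rangle=-1$, and
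\[
\cM'+(\kappa'\rho)^{-2}\langle K',\cdot\rangle^2
\]
is even. Evaluating this form on $(\rd t,\rd t)$ gives $N'^2=\kappa'^2\rho^2(1+O(\rho^2))$. Evaluating it on $(\rd t,\cdot)$ then gives $\hat K'=K'+O(\rho^2)$. These are the relations \eqref{hor}.

By \eqref{split}, $\cM'_s$ is now even. On triples with $\xi^t=0$, taken modulo $\rd t$, it is the generalized metric of the fields on the slice. For $\rho>0$ this form is positive definite with unit determinant, so it remains positive definite at $\rho=0$. Hence $\gamma'$ is even and positive definite, and the restrictions of $A'$ and $B'$ to the slice are even.

The time components of the fields are even because $\hat K'$ and $N'^2$ are. The dilaton is even because $e^{-\varphi}N\sqrt\gamma$ is invariant. Finally, $\nabla'\rho=\p_\rho$ because $\bar g$ is unchanged. This proves (H) and \eqref{Kprime}.

\end{document}
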